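\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sol}{\mathcal S}
\newcommand{\JJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tail}{Tail}

\title[Optimal moduli of continuity]{Optimal moduli of continuity for a subquadratic nonlocal parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
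We determine the optimal interior modulus of continuity of bounded weak solutions of
$$\partial_tu+(-\Delta_p)^su=f$$
for all $0<s<1$ and $1<p<2$, when $f$ and the tail are bounded. In time, the modulus is $h\log(1/h)$ for every $s$ and $p$, and $\partial_tu$ is exponentially integrable. In space, it is $r^{sp/(p-1)}$, $r(\log(1/r))^{1/(p-1)}$ or $r$, according as $sp$ is below, equal to or above $p-1$. We also give a form of the estimate that needs no bound on the tail. This sharpens a theorem of Garain, Lindgren and Tavakoli, whose exponent in time tends to $1/2$ as $s\to1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

We study the interior regularity of weak solutions of
\begin{equation}\label{eq}
\partial_tu+(-\Delta_p)^su=f,\qquad 1<p<2,\quad 0<s<1,
\end{equation}
where, with $J_p(a)=|a|^{p-2}a$,
$$
(-\Delta_p)^su(x,t)=2\,\mathrm{P.V.}\int_{\R^N}\frac{J_p(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y .
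$$
Suppose that $u$, $f$ and the tail of $u$ are locally bounded. Garain, Lindgren and Tavakoli \cite[Theorem 1.1]{GLT} proved that $u$ is then H\"older continuous in space with every exponent below $\Theta$, and in time with every exponent below $\Gamma$, where
$$
\Theta=\min\Big\{1,\frac{sp}{p-1}\Big\},\qquad \Gamma=\min\Big\{1,\frac1{sp+2-p}\Big\}.
$$
We show that $\Gamma$ can be replaced by $1$ for all $s$ and $p$, and we identify the exact modulus in each variable. In time it is $h\log(e/h)$. In space it is
$$
\omega(r)=\begin{cases}
r^{\frac{sp}{p-1}},& sp<p-1,\\
r\,\big(\log(e/r)\big)^{\frac1{p-1}},& sp=p-1,\\
r,& sp>p-1,
\end{cases}\qquad 0<r\le1.
$$
Both moduli are understood to vanish at $0$.

\subsection{Main result}
The notation and the notion of solution are recalled in Section \ref{sec:prel}.

\begin{theorem}\label{main}
Let $1<p<2$ and $0<s<1$, and let $u$ be a local weak solution of \eqref{eq} in $\Omega\times I$. Let $M,R>0$ and $\theta=M^{2-p}R^{sp}$. Assume that $Q_{R,\theta}(x_0,T_0)\Subset\Omega\times I$ and that $|u|\le M$ in this cylinder. Put
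$$
\Lambda(t)=M^{1-p}\Big(\Tail(u(\cdot,t);x_0,R)^{p-1}+R^{sp}\|f(\cdot,t)\|_{L^\infty(B_R(x_0))}\Big).
$$
Then $u$ is continuous in $Q'=Q_{R/2,\theta/2}(x_0,T_0)$. There is $C=C(N,s,p)$ such that the following holds for all $(x,t),(y,\tau)\in Q'$, with $r=|x-y|/R$ and $h=|t-\tau|/\theta$.
\begin{enumerate}
\item[(i)] If $\Lambda\le1$ almost everywhere in $(T_0-\theta,T_0)$, then
\begin{equation}\label{mod}
|u(x,t)-u(y,\tau)|\le CM\Big(\omega(r)+h\log\frac eh\Big).
\end{equation}
Moreover, $\partial_tu$ is a function in $Q'$, and
\begin{equation}\label{expint}
\frac1{|Q'|}\iint_{Q'}\exp\Big(\frac{\theta\,|\partial_tu|}{CM}\Big)\dd x\dd t\le C.
\end{equation}
\item[(ii)] Without any assumption on $\Lambda$, we have for every $\lambda\ge1$
\begin{equation}\label{general}
|u(x,t)-u(y,\tau)|\le CM\Big(\lambda^{\frac1{p-1}}\omega(r)+\lambda h\log\frac eh+\frac1\theta\int_{T_0-\theta}^{T_0}(\Lambda(t')-\lambda)_+\dd t'\Big).
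\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{expint}, almost every time slice of $u$ solves the stationary equation with a right-hand side in every $L^q$, $q<\infty$. We can therefore use the elliptic gradient estimate of Biswas and Sen, quoted as Theorem \ref{BS} below. Theorem \ref{main} itself does not depend on that estimate.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}(i), let $sp>p-1$. Then $\nabla u$ is H\"older continuous in $Q_{R/8,\theta/2}(x_0,T_0)$. If \eqref{ell} holds with the exponent $\alpha$ for some finite $q$, then $\nabla u$ is H\"older continuous in space with every exponent $\alpha'<\alpha$, uniformly in time.
\end{corollary}

\subsection{Comments on our result}
Part (i) applies locally under the hypotheses of \cite{GLT}. Indeed, suppose that $u$, $f$ and $\Tail(u(\cdot,t);x_0,R_0)$ are bounded in a cylinder over $B_{R_0}(x_0)$. Then the tails $\Tail(u(\cdot,t);x_1,R)$ are uniformly bounded for $x_1\in B_{R_0/2}(x_0)$ and $R\le R_0/2$. Hence one value of $M$ serves for all small $R$, and $\theta\to0$ as $R\to0$.

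In part (ii), $\Lambda$ is integrable by the definition of a weak solution. If $\Lambda\in L^q$ with $1<q<\infty$, we may use $(\Lambda-\lambda)_+\le\lambda^{1-q}\Lambda^q$ with $\lambda=(h\log(e/h))^{-1/q}$. This gives the modulus $(h\log(e/h))^{1-1/q}$ in time. Solutions depending only on $t$ show that the exponent $1-1/q$ cannot be raised. We do not claim that the logarithm is needed in this case.

Both moduli in \eqref{mod} are optimal for every $N$, $s$ and $p$. For $sp>p-1$, nothing better than $\omega(r)=r$ is possible for a nonconstant function. For $sp=p-1$, Xiao \cite{X} has constructed a stationary solution with bounded $f$ that attains $\omega$. The next example covers the remaining spatial case and all cases in time.

\begin{example}\label{ex}
Let $\gamma=sp/(p-1)$ if $sp<p-1$, and $\gamma=sp+2-p$ otherwise, so that $s<\gamma<2$. For $x,t\in\R$ put
$$
d=(x^2+|t|^{2/\gamma})^{1/2},\qquad \varphi=d^\gamma+\kappa\,t\log\frac1d,\qquad
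\psi=\begin{cases}\varphi,& sp<p-1,\\ x+\e\varphi,& sp\ge p-1.\end{cases}
$$
We claim that, for suitable $\kappa,\e>0$, the bounded function $u(x,t)=\psi(x_1,t)\chi_{(-2,2)}(x_1)$ solves \eqref{eq} in $B_1\times(-1,1)$ with a bounded $f$. Since
$$
\varphi(0,t)=|t|+\frac\kappa\gamma\,t\log\frac1{|t|}\qquad\text{and}\qquad\varphi(x,0)=|x|^\gamma,
$$
this proves the asserted optimality.

Let $0<|t|<1$. From $|t|\le d^\gamma$ we get, with constants that stay bounded for bounded $\kappa$,
\begin{equation}\label{ex1}
\partial_t\varphi=\kappa\log\frac1d+O(1),\qquad|\partial_x\varphi|\le Cd^{\gamma-1},\qquad|\partial_x^2\varphi|\le Cd^{\gamma-2}.
\end{equation}
Write $d=d(x,t)$. If $|z|\le d/2$, then $d(x+z,t)$ is comparable to $d$. If $|z|\ge d/2$, we use $|d(x+z,t)-|z||\le d$ and $d(x+z,t)\ge|t|^{1/\gamma}$. They give
$$
|d(x+z,t)^\gamma-|z|^\gamma|\le Cd|z|^{\gamma-1},\qquad
\Big|t\log\frac{d(x+z,t)}d\Big|\le Cd^\gamma\log\Big(2+\frac{|z|}d\Big).
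$$
Consequently,
\begin{equation}\label{ex2}
\varphi(x+z,t)-\varphi(x,t)=|z|^\gamma\Big(1+O\big((d/|z|)^{\gamma/2}\big)\Big)\qquad\text{for }|z|\ge d/2.
\end{equation}
Integrating out the variables $z_2,\dots,z_N$, we find for $x=x_1\in(-1,1)$ that
$$
(-\Delta_p)^su=-c_*\int_0^1E(z)\dd z+O(1),\qquad
E(z)=z^{-1-sp}\sum_\pm J_p\big(\psi(x\pm z,t)-\psi(x,t)\big),
$$
where $c_*=c_*(N,s,p)>0$.

Let $sp<p-1$. For $z\le d/2$ we have $|E|\le C(d^{\gamma-1}z)^{p-1}z^{-1-sp}$, whose integral over $(0,d/2)$ is bounded. For $z>d/2$, \eqref{ex2} gives $E=2z^{-1}\big(1+O((d/z)^{\gamma(p-1)/2})\big)$. Thus $\int_0^1E\dd z=2\log(1/d)+O(1)$, and we take $\kappa=2c_*$.

Let $sp\ge p-1$, so that $\gamma\ge1$. Fix $\e\le1/2$ so small that $\e|\partial_x\varphi|\le1/2$ whenever $|x|\le2$ and $0\le\kappa\le4c_*$. With $b_\pm=(\varphi(x\pm z,t)-\varphi(x,t))/z$, we have
$$
E=z^{-\gamma}\big(J_p(1+\e b_+)-J_p(1-\e b_-)\big).
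$$
For $z\le d/2$ we have $|b_++b_-|\le Czd^{\gamma-2}$, so this range again gives a bounded contribution. For $z>d/2$, \eqref{ex2} yields
$$
E=z^{-\gamma}\big(J_p(1+\e z^{\gamma-1})-J_p(1-\e z^{\gamma-1})\big)+O\big(z^{-1}(d/z)^{\gamma/2}\big).
$$
If $\gamma=1$, the first term equals $c_0/z$ with $c_0=J_p(1+\e)-J_p(1-\e)$. If $\gamma>1$, it equals $c_0/z+O(z^{\gamma-2})$ with $c_0=2(p-1)\e$. In both cases $0<c_0\le4\e$ and $\int_0^1E\dd z=c_0\log(1/d)+O(1)$. We take $\kappa=c_*c_0/\e$.

With these choices the logarithms in $\partial_tu$ and $(-\Delta_p)^su$ cancel, so $f$ is bounded. For $t\ne0$ the principal values converge locally uniformly, so the equation holds weakly there. It holds across $t=0$ because $u$ is continuous and, by \eqref{ex1}, uniformly of class $C^{0,\min\{1,\gamma\}}$ in $x$.
\end{example}

The example also shows that $\partial_tu$ may be unbounded, and that \eqref{expint} cannot hold with an arbitrarily large factor in the exponent. We do not determine the best H\"older exponent of $\nabla u$ for $sp>p-1$. By Example \ref{ex} it is at most $sp-p+1$, and by Corollary \ref{cor} any progress on \eqref{ell} carries over to \eqref{eq}.

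\subsection{Known results}
For the stationary equation with bounded right-hand side, every exponent below $\Theta$ was obtained in \cite{BrLiSc} for $p\ge2$ and in \cite{GL} for $p<2$. Biswas and Topp \cite{BT} reached $\Theta$ itself for $sp\ne p-1$, and Xiao \cite{X} found the sharp modulus for $sp=p-1$. Gradient estimates in the subquadratic case can be found in \cite{Z,BS}.

For the parabolic equation, H\"older continuity for all $p>1$ is proved in \cite{APT,L1}. Tails that are unbounded in time are treated in \cite{KW,BK,L2}. Explicit exponents are given in \cite{BLS,T} for $p\ge2$ and in \cite{GLT} for $p<2$. For $f=0$ and $2<p<2/(1-s)$, Jesus, Sobral and Urbano \cite{JSU} proved Lipschitz continuity in space, and also in time if $p>1/(1-s)$. In the same range, Giovagnoli, Jesus and Silvestre \cite{GJS} proved H\"older continuity of the gradient.

For $p<2$, the closest work after \cite{GLT} is that of Prasad \cite{P}. He proves Lipschitz continuity in space for $sp>p-1$ and $f=0$, and notes that bounded sources can be included. The spatial part of \eqref{mod} for $sp>p-1$ should therefore be credited to him. The other two spatial cases are the parabolic counterparts of \cite{BT,X}. To our knowledge, the exponent $\Gamma$ had not been improved for bounded $f$. It is the exponent that a spatial Lipschitz bound yields by scaling, so our estimate in time needs a different argument.

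Several known ideas enter the proof. The spatial estimate uses the Ishii--Lions method \cite{IL,BT}, with the reflection argument that Xiao \cite{X} uses in the stationary case. The time estimate rests on an $L^q$ bound for the time derivative, of the kind proved by Brezis \cite{Br} for $q=2$ and by Lamberton \cite{La} for linear semigroups. We derive it by combining Alekseev's nonlinear variation of constants \cite{Al} with a Bellman function, in the spirit of \cite{PV}. The localization uses the energy method for dead cores \cite{ADS}.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec:prel} fixes the notation and introduces a periodic model problem. Sections \ref{sec:space} and \ref{sec:time} establish its regularity in space and in time. Section \ref{sec:loc} shows that every bounded local solution can be approximated uniformly by solutions of the periodic problem. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{sec:proof}.

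\section{Preliminaries}\label{sec:prel}

From now on $1<p<2$ and $0<s<1$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $N,s,p$. We write $Q_{R,\theta}(x_0,T_0)=B_R(x_0)\times(T_0-\theta,T_0]$ and
$$
\delta v(x,y)=v(x)-v(y),\qquad \dd\mu=\frac{\dd x\dd y}{|x-y|^{N+sp}}.
$$
We shall use the elementary inequalities
\begin{equation}\label{Jp}
c\,|a-b|\le|J_p(a)-J_p(b)|\le2|a-b|^{p-1}.
\end{equation}
The first holds for $|a|,|b|\le2$, and the second for all $a,b\in\R$. We also need the fractional Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_{\R^N}|v|^{2+\frac{2sp}N}\dd x\le C\Big(\iint_{\R^{2N}}|\delta v|^2\dd\mu\Big)\Big(\int_{\R^N}v^2\dd x\Big)^{\frac{sp}N},\qquad v\in W^{\frac{sp}2,2}(\R^N).
\end{equation}

\medskip
\noindent\textbf{Tails and weak solutions:} The space $L^{p-1}_{sp}(\R^N)$ consists of the measurable functions $v$ for which $|v|^{p-1}(1+|x|)^{-N-sp}$ is integrable. For such $v$,
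$$
\Tail(v;x_0,R)^{p-1}=R^{sp}\int_{\R^N\setminus B_R(x_0)}\frac{|v(y)|^{p-1}}{|y-x_0|^{N+sp}}\dd y.
$$
The following definition is that of \cite{GLT}, except that $f$ may be unbounded in time.

\begin{definition}
Let $\Omega\subset\R^N$ be open, $I=(t_0,t_1]$ and $f\in L^1_{\rm loc}(I;L^\infty_{\rm loc}(\Omega))$. We call $u$ a \emph{local weak solution} of \eqref{eq} in $\Omega\times I$ if, for each $J=[\tau_0,\tau_1]\subset I$,
$$
u\in L^p(J;W^{s,p}_{\rm loc}(\Omega))\cap L^{p-1}(J;L^{p-1}_{sp}(\R^N))\cap C(J;L^2_{\rm loc}(\Omega))
$$
and
$$
\int_\Omega u\varphi\dd x\,\Big|_{\tau_0}^{\tau_1}-\int_J\int_\Omega u\,\partial_t\varphi\dd x\dd t+\int_J\iint_{\R^{2N}}J_p(\delta u)\,\delta\varphi\dd\mu\dd t=\int_J\int_\Omega f\varphi\dd x\dd t
$$
for all $\varphi\in L^p(J;W^{s,p}(\Omega))\cap C^1(J;L^2(\Omega))$ whose spatial support lies in a compact subset of $\Omega$.
\end{definition}

The next result is needed only for Corollary \ref{cor}.

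\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{BS}
Let $sp-N/q>p-1$ and $g\in L^q(B_2)$. Let $v\in W^{s,p}_{\rm loc}(B_2)\cap L^{p-1}_{sp}(\R^N)\cap L^\infty(B_2)$ be a local weak solution of $(-\Delta_p)^sv=g$ in $B_2$. There are $\alpha\in(0,1)$ and $C$, depending only on $N,s,p,q$, such that
\begin{equation}\label{ell}
\|v\|_{C^{1,\alpha}(B_1)}\le C\Big(\|v\|_{L^\infty(B_2)}+\Tail(v;0,2)+\|g\|_{L^q(B_2)}^{\frac1{p-1}}\Big).
\end{equation}
\end{theorem}

\noindent\textbf{The periodic problem:} Let $\T=\R^N/(4\mathbb Z)^N$ and $\Q=\T\times(0,1)$. We identify functions on $\T$ with periodic functions on $\R^N$. On $\T\times\T$ we use the measure $\dd\nu=\chi_{\{|x-y|<1/4\}}\dd\mu$, where $|x-y|$ is the distance in $\T$. By a \emph{solution of the periodic problem} with right-hand side $F$ we mean a function $V\in L^p(0,1;W^{s,p}(\T))$ with $\partial_tV\in L^2(\Q)$ and $V(\cdot,0)=0$, such that
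\begin{equation}\label{per}
\int_\Q\partial_tV\,\varphi+\int_0^1\iint J_p(\delta V)\,\delta\varphi\dd\nu\dd t=\int_\Q F\varphi
\end{equation}
for all $\varphi\in L^p(0,1;W^{s,p}(\T))\cap L^2(\Q)$. If $V_1,V_2$ are solutions with right-hand sides $F_1,F_2$, then testing with $V_1-V_2$ up to time $t$ gives
\begin{equation}\label{contr}
\|(V_1-V_2)(\cdot,t)\|_{L^2(\T)}\le\int_0^t\|(F_1-F_2)(\cdot,\tau)\|_{L^2(\T)}\dd\tau.
\end{equation}
In particular, solutions are unique.

\medskip
\noindent\textbf{Regularization:} For $0<\e<1/4$ put $j_\e(a)=(a^2+\e^2)^{\frac{p-2}2}a$. Then
\begin{equation}\label{je}
|j_\e|\le|J_p|,\qquad(p-1)(a^2+\e^2)^{\frac{p-2}2}\le j_\e'(a)\le\e^{p-2}.
\end{equation}
The operator
$$
\A_\e v(x)=2\int_{\e<|z|<1/4}\frac{j_\e(v(x)-v(x+z))}{|z|^{N+sp}}\dd z
$$
is a smooth and globally Lipschitz map of $C(\T)$ into itself. Hence, for $F\in C^\infty(\overline\Q)$, the ordinary differential equation
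\begin{equation}\label{ode}
\partial_tv_\e+\A_\e v_\e=F,\qquad v_\e(\cdot,0)=0,
\end{equation}
has a unique solution $v_\e\in C^\infty([0,1];C(\T))$.

At a maximum point of $v-\tilde v$ we have $\A_\e v\ge\A_\e\tilde v$. Two solutions of \eqref{ode} therefore differ by at most the supremum of the difference of their right-hand sides. Comparing $v_\e$ with $0$ and with its translates, we get
\begin{equation}\label{apriori}
|v_\e|\le\|F\|_\infty,\qquad|v_\e(x,t)-v_\e(y,t)|\le\|\nabla F\|_\infty|x-y|.
\end{equation}

\section{Spatial regularity}\label{sec:space}

We first obtain the modulus $\omega$ for the regularized problem, up to an error that disappears as $\e\to0$.

\begin{proposition}\label{space}
Let $F\in C^\infty(\overline\Q)$ and $|F|\le\lambda$, where $\lambda\ge1$. For each $\kappa>0$ there is $\e_0>0$, depending also on $F$, such that for $\e<\e_0$, $|x-y|\le1$ and $t\in[0,1]$,
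$$
|v_\e(x,t)-v_\e(y,t)|\le C\lambda^{\frac1{p-1}}\omega(|x-y|)+\kappa.
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: The profile.} For $0\le r\le1/2$ define
$$
\phi(r)=\int_0^rG(\rho)^{\frac1{p-1}}\dd\rho,\qquad G(\rho)=\int_\rho^1\tau^{sp-p}\dd\tau.
$$
In each of the three cases, $\phi\le C\omega$. Also,
$$
-\phi''(r)=\frac1{p-1}\,\phi'(r)^{2-p}r^{sp-p}.
$$
For $\rho\le1/2$ we have $G(\rho)\ge\int_\rho^{2\rho}\tau^{sp-p}\dd\tau=c\rho^{sp-p+1}$. For $r\le1/4$ and $r/2\le\rho\le2r$ we have $|G(\rho)-G(r)|\le Cr^{sp-p+1}$, so $G(\rho)$ and $G(r)$ are comparable. For these $r$ and $\rho$ it follows that
\begin{equation}\label{phi}
\phi'(\rho)\le C\phi'(r),\qquad-\phi''(\rho)\ge c\,\phi'(r)^{2-p}r^{sp-p},\qquad r^{sp-p+1}\le C\phi'(r)^{p-1}.
\end{equation}

\textbf{Step 2: Doubling the variables.} Write $v=v_\e$. Let $K=C'\lambda^{1/(p-1)}$, with $C'=C'(N,s,p)$ large. In particular, $K\phi(1/4)\ge2\lambda$. Since $|v|\le\lambda$, it suffices to show that the maximum of
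$$
v(x,t)-v(y,t)-K\phi(|x-y|)\qquad\text{over }x,y\in\R^N,\ |x-y|\le\tfrac12,\ t\in[0,1]
$$
is at most $\kappa$. Suppose that it is larger, and that it is attained at $(x,y,t)$. Put $r=|x-y|$. Then $t>0$, and \eqref{apriori} gives
\begin{equation}\label{rlow}
\frac\kappa{1+\|\nabla F\|_\infty}\le r<\frac14.
\end{equation}
Set
$$
a(z)=v(x+z,t)-v(x,t),\qquad b(z)=v(y+z,t)-v(y,t).
$$
Comparison with the pair $(x+z,y+z)$ shows that $a\le b$. Since $\partial_tv(x,t)\ge\partial_tv(y,t)$, equation \eqref{ode} gives
\begin{equation}\label{upper}
\int_{\e<|z|<1/4}\frac{P(z)}{|z|^{N+sp}}\dd z\le\lambda,\qquad\text{where }P=j_\e(b)-j_\e(a)\ge0.
\end{equation}

\textbf{Step 3: Reflection.} Let $n=(x-y)/r$ and $z^*=z-2(z\cdot n)n$. The set
$$
E=\{z:\ r/16<|z|<r/8,\ |z\cdot n|\ge|z|/2\}
$$
is invariant under $z\mapsto z^*$. Let $z\in E$. Comparing with the pairs $(x+z,y)$ and $(x,y+z)$, and using \eqref{phi}, we find
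$$
a(z)\le H,\qquad b(z)\ge-H,\qquad\text{where }H=CKr\phi'(r).
$$
Thus $[a(z),b(z)]$ meets $[-H,H]$. It therefore contains a subinterval of $[-2H,2H]$ of length $\min\{b(z)-a(z),H\}$. By \eqref{rlow}, we can choose $\e_0$ so that $\e<\min\{r/16,H\}$. Then \eqref{je} implies
\begin{equation}\label{Plow}
P(z)\ge cH^{p-2}\min\{b(z)-a(z),H\}.
\end{equation}
The pairs $(x+z,y+z^*)$ and $(x+z^*,y+z)$ have mutual distances $r+2z\cdot n$ and $r-2z\cdot n$. Comparing with both and adding the two inequalities, we obtain
\begin{align*}
(b-a)(z)+(b-a)(z^*)&\ge K\big(2\phi(r)-\phi(r+2z\cdot n)-\phi(r-2z\cdot n)\big)\\
&\ge cK\phi'(r)^{2-p}r^{sp-p+2}=:D.
\end{align*}
The last inequality in \eqref{phi} says that $D\le CH$. Hence \eqref{Plow} gives
$$
P(z)+P(z^*)\ge cH^{p-2}D\ge cK^{p-1}r^{sp}.
$$
We integrate over $E$ against $|z|^{-N-sp}$. By \eqref{upper}, we get $cK^{p-1}\le\lambda$, which is false if $C'$ is large.
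\end{proof}

\section{Time regularity}\label{sec:time}

The key step is the following $L^q$ estimate. Its constant grows linearly in $q$, and this is what produces the first power of the logarithm in \eqref{mod}.

\begin{proposition}\label{Lq}
Let $F\in C^\infty(\overline\Q)$ and $2\le q<\infty$. Then
$$
\|\partial_tv_\e\|_{L^q(\Q)}\le14\,q\,\|F\|_{L^q(\Q)}.
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: Switching off the source.} Let $S(t)$ be the flow of the equation $\partial_tv+\A_\e v=0$ in $C(\T)$. For $0\le r\le t\le1$ define
$$
U(t,r)=S(t-r)\,v_\e(\cdot,r),\qquad g=\partial_tU=-\A_\e U,\qquad w=\partial_rU.
$$
These are smooth functions of $(t,r)$ with values in $C(\T)$. Let $L=L(t,r)$ be the derivative of $\A_\e$ at $U(t,r)$, so that
\begin{equation}\label{form}
\int_\T\psi\,L\varphi\dd x=\iint_{\{|x-y|>\e\}}j_\e'(\delta U)\,\delta\varphi\,\delta\psi\dd\nu.
\end{equation}
Differentiating $\partial_tU=-\A_\e U$ in $t$ and in $r$ gives
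\begin{equation}\label{lin}
\partial_tg=-Lg,\qquad\partial_tw=\partial_rg=-Lw.
\end{equation}
Note that the same operator $L$ acts on $g$ and on $w$. From $U(t,0)=0$, $U(r,r)=v_\e(\cdot,r)$ and \eqref{ode}, we obtain
\begin{equation}\label{bdry}
g(t,0)=0,\qquad g(r,r)=-\A_\e v_\e(\cdot,r),\qquad w(r,r)=F(\cdot,r).
\end{equation}

\textbf{Step 2: A monotone vector field.} Let $\Phi(a)=|a|^q$ and
$$
\B(a,b)=\tfrac16\big(\Phi(a)+\Phi(a+9b)+\Phi(a-9b)\big),\qquad Z(a,b)=\big(\partial_a\B,\ \partial_b\B+\Phi'(a)\big).
$$
We claim that $Z:\R^2\to\R^2$ is monotone. Given $(a,b)$, choose the sign so that $|a\pm9b|\ge|a|$. Then $\Phi''(a\pm9b)\ge\Phi''(a)$. For $\xi\in\R^2$ put $\xi_3=\xi_1\pm9\xi_2$, with the same sign. We have
$$
DZ(a,b)\,\xi\cdot\xi\ge\Phi''(a)\Big(\tfrac16\big(\xi_1^2+\xi_3^2\big)+\xi_1\xi_2\Big).
$$
This is nonnegative, because $9|\xi_1\xi_2|\le|\xi_1\xi_3|+\xi_1^2\le\frac32(\xi_1^2+\xi_3^2)$. The claim follows.

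\textbf{Step 3: Integration over the triangle.} By \eqref{lin}, \eqref{form} and Step 2,
$$
\partial_r\int_\T\Phi(g)\dd x+\partial_t\int_\T\B(g,w)\dd x=-\iint_{\{|x-y|>\e\}}j_\e'(\delta U)\ \delta\big(Z(g,w)\big)\cdot(\delta g,\delta w)\dd\nu\le0.
$$
We integrate over $\{0<r<t<1\}$. The boundary term on $\{r=0\}$ vanishes by \eqref{bdry}. The term on $\{t=1\}$ is nonnegative and can be dropped. With $Y=-\A_\e v_\e$, the terms on the diagonal give
$$
\|Y\|_{L^q(\Q)}^q\le\int_\Q\B(Y,F)\le\tfrac12\big(\|Y\|_{L^q(\Q)}+9\|F\|_{L^q(\Q)}\big)^q.
$$
Since $2^{1/q}-1\ge(\log2)/q$ and $9/\log2<13$, we get $\|Y\|_{L^q(\Q)}\le13q\|F\|_{L^q(\Q)}$. Finally, $\partial_tv_\e=Y+F$.
\end{proof}

We can now solve the periodic problem and collect the estimates.

\begin{proposition}\label{periodic}
Let $F$ be measurable with $|F|\le\lambda$ in $\Q$, where $\lambda\ge1$. Then the periodic problem has a unique solution $V=\Sol F$, and $V\in C(\overline\Q)$. For $|x-y|\le1$, $t,\tau\in[0,1]$ with $h=|t-\tau|>0$, and $2\le q<\infty$,
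\begin{align}
|V(x,t)-V(y,t)|&\le C\lambda^{\frac1{p-1}}\omega(|x-y|),\label{Vx}\\
\|\partial_tV\|_{L^q(\Q)}&\le Cq\lambda,\label{Vq}\\
|V(x,t)-V(x,\tau)|&\le C\lambda\,h\log\frac{e\lambda}h.\label{Vt}
\end{align}
\end{proposition}

\begin{proof}
Fix $s_1$ with $s<s_1<\min\{1,sp/(p-1)\}$, so that $\omega(r)\le Cr^{s_1}$.

\textbf{Step 1: Smooth $F$.} By \eqref{apriori} and Proposition \ref{Lq}, the functions $v_\e$ are bounded in $W^{1,q}(\Q)$ for every finite $q$. A sequence of them therefore converges uniformly, as $\e\to0$, to a function $V$ that is Lipschitz in $x$. The time derivatives converge weakly in every $L^q(\Q)$, $q<\infty$.

If $\varphi$ is smooth, then $|j_\e(\delta v_\e)\,\delta\varphi|$ is bounded by a multiple of $|x-y|^p$, which is $\nu$-integrable. Dominated convergence gives \eqref{per} for such $\varphi$, and density gives it in general. Propositions \ref{space} and \ref{Lq} yield \eqref{Vx} and \eqref{Vq}.

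To prove \eqref{Vt}, we compare $V(x,t)$ and $V(x,\tau)$ with the averages of $V(\cdot,t)$ and $V(\cdot,\tau)$ over $B_\rho(x)$, where $\rho\le1$. By \eqref{Vx}, H\"older's inequality and \eqref{Vq},
\begin{align*}
|V(x,t)-V(x,\tau)|&\le C\lambda^{\frac1{p-1}}\rho^{s_1}+\frac1{|B_\rho|}\Big|\int_\tau^t\int_{B_\rho(x)}|\partial_tV|\Big|\\
&\le C\lambda^{\frac1{p-1}}\rho^{s_1}+Cq\lambda\,h\,(h\rho^N)^{-1/q}.
\end{align*}
Choose $\rho^{s_1}=h\lambda^{-1/(p-1)}$ and $q=2+\log(1/(h\rho^N))$. Then $(h\rho^N)^{-1/q}\le e$ and $q\le C\log(e\lambda/h)$. This proves \eqref{Vt}.

\textbf{Step 2: Bounded $F$.} Take smooth $F_k$ with $|F_k|\le\lambda$ and $F_k\to F$ in $L^2(\Q)$. By Step 1, a subsequence of $V_k=\Sol F_k$ converges uniformly to a function $V$ satisfying \eqref{Vx}--\eqref{Vt}. Since $s_1>s$, we have $V\in L^\infty(0,1;W^{s,p}(\T))$. For smooth $\varphi$, the function $|J_p(\delta V_k)\,\delta\varphi|$ is bounded by a multiple of $|x-y|^{s_1(p-1)+1}$, and $s_1(p-1)+1>sp$. We may thus pass to the limit in \eqref{per} as before. Uniqueness follows from \eqref{contr}.
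\end{proof}

\section{Approximation of local solutions}\label{sec:loc}

Multiplication by a cutoff function does not produce a bounded error in \eqref{eq}. Instead, we solve a periodic problem whose right-hand side pushes the solution towards $u$ with a large but bounded force. In the interior, this force turns out to dominate the diffusion.

\begin{proposition}\label{approx}
Let $u$ be a local weak solution of \eqref{eq} in $\Omega\times I\supset\overline{B_1}\times[0,1]$, with $|u|\le1$ in $B_1\times(0,1]$. Put
$$
\Lambda(t)=\Tail(u(\cdot,t);0,1)^{p-1}+\|f(\cdot,t)\|_{L^\infty(B_1)}.
$$
For all $\lambda\ge1$ and $\e>0$ there is a function $F$ with $|F|\le C\lambda$ in $\Q$ such that
$$
|u-\Sol F|\le\e+C\int_0^1(\Lambda-\lambda)_+\dd t\qquad\text{a.e. in }B_{1/2}\times(\tfrac12,1].
$$
The constant $C$ does not depend on $\lambda$ or $\e$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction of $F$.} We regard $B_1$ as a subset of $\T$. Let $\bar u=u$ in $B_1$ and $\bar u=0$ in $\T\setminus B_1$. For test functions supported in $B_{3/4}$, the function $\bar u$ satisfies the weak form of the equation with $\mu$ replaced by $\nu$, and with $f$ replaced by
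$$
\tilde f(x,t)=f(x,t)-2\int_{\{y\in\R^N:\,|y-x|\ge1/4\}}\frac{J_p(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y.
$$
For $x\in B_{3/4}$ and $|y|\ge1$ we have $|x-y|\ge|y|/4$. Hence there is $C_0=C_0(N,s,p)$ with
\begin{equation}\label{ftilde}
|\tilde f|\le C_0(1+\Lambda)\le2C_0\lambda+C_0(\Lambda-\lambda)_+\qquad\text{in }B_{3/4}\times(0,1).
\end{equation}
Let $m=m(N,s,p)\ge1$ be a large number, to be fixed in Step 4. Put $m_1=m+2+2C_0\lambda$ and $\zeta(a)=\max\{-1,\min\{a,1\}\}$. By \eqref{contr}, the map
$$
V\mapsto\Sol\big(m_1\,\zeta((\bar u-V)/\e)\big)
$$
is a contraction of $C([0,1];L^2(\T))$ for the norm $\sup_te^{-2m_1t/\e}\|V(\cdot,t)\|_{L^2(\T)}$. Let $V$ be its fixed point, and let $F=m_1\zeta((\bar u-V)/\e)$. Then $V=\Sol F$ and $|F|\le m_1$. Where $|V|>1$, the sign of $F$ is opposite to that of $V$. Testing \eqref{per} with $(V-1)_+$ and $(-V-1)_+$ therefore shows that $|V|\le1$.

Set $W=V-\bar u$ and
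$$
\ell(t)=\e+(1-2t)_++C_0\int_0^t(\Lambda-\lambda)_+\dd\tau,\qquad w=(W-\ell)_+.
$$
We shall prove that $w=0$ in $B_{1/2}\times(0,1)$. The same argument applies to $-u$ and $-V$, and the proposition follows.

We have $0\le w\le2$ and $w(\cdot,0)=0$. Where $w>0$, we have $F=-m_1$. By \eqref{ftilde},
\begin{equation}\label{absorb}
F-\tilde f-\ell'\le-m\qquad\text{in }\{w>0\}\cap\big(B_{3/4}\times(0,1)\big).
\end{equation}

For $k\ge0$ let $\rho_k=\frac12+2^{-k-2}$ and $D_k=B_{\rho_k}$. Choose $\eta=\eta_k$ with $0\le\eta\le1$ and $|\nabla\eta|\le C2^k$, such that $\eta=1$ in $D_{k+1}$ and $\eta=0$ outside $B_{(\rho_k+\rho_{k+1})/2}$. We subtract the equations for $V$ and $\bar u$ and test with $\eta^2w$. This is justified by the usual mollification in time; see for instance \cite[Appendix B]{L1}. By \eqref{absorb}, for every $t\in[0,1]$,
\begin{equation}\label{energy}
\frac12\int\eta^2w(\cdot,t)^2\dd x+m\int_0^t\int\eta^2w\dd x\dd\tau+\int_0^t\iint\JJ\,\delta(\eta^2w)\dd\nu\dd\tau\le0,
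\end{equation}
where $\JJ=J_p(\delta V)-J_p(\delta\bar u)$. The function $\JJ$ has the sign of $\delta W$, and \eqref{Jp} gives
\begin{equation}\label{flux}
c\,|\delta W|\le|\JJ|\le2|\delta W|^{p-1}.
\end{equation}

\textbf{Step 2: A pointwise inequality.} We claim that
\begin{equation}\label{pointwise}
\JJ\,\delta(\eta^2w)\ge c\,|\delta(\eta w)|^2-C\big(w(x)^p+w(y)^p\big)|\delta\eta|^p.
\end{equation}
By symmetry we may assume $W(x)\ge W(y)$. Then $\JJ\ge0$ and $w(x)\ge w(y)$. If $w(y)=0$, then $\delta W\ge w(x)$, and the left-hand side is at least $c\,\eta(x)^2w(x)^2=c|\delta(\eta w)|^2$.

Now let $w(y)>0$, so that $\delta W=\delta w$. If $|\delta(\eta w)|\ge2w(x)|\delta\eta|$, then
$$
\delta w\,\delta(\eta^2w)=|\delta(\eta w)|^2-w(x)w(y)|\delta\eta|^2\ge\tfrac34|\delta(\eta w)|^2,
$$
and \eqref{pointwise} follows from the lower bound in \eqref{flux}.

It remains to treat the case $|\delta(\eta w)|<2w(x)|\delta\eta|$. Put $\bar\eta=\max\{\eta(x),\eta(y)\}$. The identities
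$$
\delta(\eta w)=\eta(x)\delta w+w(y)\delta\eta=\eta(y)\delta w+w(x)\delta\eta
$$
show that $\bar\eta\,\delta w\le3w(x)|\delta\eta|$. Moreover,
$$
\delta(\eta^2w)=\eta(x)^2\delta w+w(y)\delta(\eta^2)\ge-2\bar\eta\,w(x)|\delta\eta|.
$$
Using the upper bound in \eqref{flux} and $\bar\eta\le\bar\eta^{\,p-1}$, we get
$$
\JJ\,\delta(\eta^2w)\ge-4(\bar\eta\,\delta w)^{p-1}w(x)|\delta\eta|\ge-12\big(w(x)|\delta\eta|\big)^p.
$$
In this case we also have $|\delta(\eta w)|^2\le8(w(x)|\delta\eta|)^p$, because $w(x)|\delta\eta|\le2$. This proves \eqref{pointwise}.

\textbf{Step 3: The recursive estimate.} Define
\begin{align*}
X_k&=\int_0^1\int_{D_k}w^p\dd x\dd t,\\
Y_k&=\sup_t\int(\eta_kw)^2\dd x+\int_0^1\iint_{\R^{2N}}|\delta(\eta_kw)|^2\dd\mu\dd t+m\int_0^1\int\eta_k^2w\dd x\dd t,\\
T_k&=\sup_t\ \sup_{x\in\operatorname{supp}\eta_k}\int_{B_1\setminus D_k}\frac{w(y,t)^{p-1}}{|x-y|^{N+sp}}\dd y.
\end{align*}
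In $Y_k$, the function $\eta_kw$ is extended by zero from $B_1$ to $\R^N$.

On $D_k\times D_k$ we use \eqref{pointwise}. Since $p>sp$, its last term contributes at most $C2^{kp}X_k$ to \eqref{energy}.

Next let $x\in D_k$ and $y\notin D_k$. If $w(x)>0$, then $W(y)-W(x)\le w(y)$. By \eqref{flux},
$$
\JJ\,\delta(\eta^2w)=\JJ\,\eta(x)^2w(x)\ge-2w(y)^{p-1}\eta(x)^2w(x).
$$
These pairs and the symmetric ones thus contribute at least $-4T_k\int_0^t\int\eta^2w$. If $8T_k\le m$, this is absorbed by the second term in \eqref{energy}.

Finally, consider the pairs in $\R^{2N}$ outside $\{(x,y)\in D_k\times D_k:|x-y|<1/4\}$. If $\delta(\eta w)\ne0$ for such a pair, then $|x-y|\ge2^{-k-4}$. Since $w^2\le2w^p$, these pairs contribute at most $C2^{ksp}X_k$ to the second term of $Y_k$. Altogether,
\begin{equation}\label{YX}
8T_k\le m\quad\Longrightarrow\quad Y_k\le C4^kX_k.
\end{equation}

Let $\kappa=sp/N$ and $\vartheta=(p-1)/(1+2\kappa)\in(0,1)$, so that $p=(1-\vartheta)+\vartheta(2+2\kappa)$. By H\"older's inequality and \eqref{GN},
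\begin{equation}\label{XY}
X_{k+1}\le\Big(\int_0^1\!\!\int\eta_k^2w\Big)^{1-\vartheta}\Big(\int_0^1\!\!\int(\eta_kw)^{2+2\kappa}\Big)^\vartheta\le Cm^{\vartheta-1}Y_k^{1+\kappa\vartheta}.
\end{equation}
The constants in \eqref{YX} and \eqref{XY} do not depend on $m$, $\lambda$ or $\e$.

\textbf{Step 4: Iteration.} Let $X_*=4|B_1|$, and fix $b=b(N,s,p)>4$ so large that
$$
2^{N+sp}(4/b)^{\frac{p-1}2}\le\tfrac12\qquad\text{and}\qquad4^{1+\kappa\vartheta}\le b^{\kappa\vartheta}.
$$
We show by induction that, for $m$ large,
\begin{equation}\label{ind}
X_i\le X_*b^{-i}\quad(0\le i\le k),\qquad8T_i\le m\quad(0\le i<k).
\end{equation}
This is true for $k=0$. Assume it for some $k$. By \eqref{YX},
$$
\sup_t\int_{D_i}w^2\dd x\le Y_{i-1}\le C(4/b)^{i-1}\qquad\text{for }1\le i\le k.
$$
Let $x\in\operatorname{supp}\eta_k$. Then $|x-y|\ge2^{-4}$ for $y\notin D_0$, and $|x-y|\ge2^{-i-5}$ for $y\in D_i\setminus D_{i+1}$ with $i<k$. H\"older's inequality gives
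$$
T_k\le C+C\sum_{i=1}^{k-1}2^{i(N+sp)}(4/b)^{\frac{(i-1)(p-1)}2}\le C_1,
$$
where $C_1$ depends only on $N,s,p$. We require $m\ge8C_1$. Then \eqref{YX} and \eqref{XY} yield
$$
X_{k+1}\le Cm^{\vartheta-1}\big(X_*(4/b)^k\big)^{1+\kappa\vartheta}\le Cm^{\vartheta-1}X_*^{1+\kappa\vartheta}b^{-k}.
$$
This is at most $X_*b^{-k-1}$ if $m$ is large, depending only on $N,s,p$. Thus \eqref{ind} holds for every $k$. Letting $k\to\infty$, we conclude that $w=0$ in $B_{1/2}\times(0,1)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $M^{-1}u(x_0+Rx,T_0+\theta(t-1))$ solves \eqref{eq} with the right-hand side $M^{1-p}R^{sp}f(x_0+Rx,T_0+\theta(t-1))$. We may therefore assume that $M=R=\theta=T_0=1$ and $x_0=0$. This is the setting of Proposition \ref{approx}, and $Q'=B_{1/2}\times(\frac12,1]$.

For $\lambda\ge1$ and $\e>0$, let $V_{\lambda,\e}=\Sol F$ be the continuous function given by that proposition. Then
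\begin{equation}\label{close}
\|u-V_{\lambda,\e}\|_{L^\infty(Q')}\le\e+C\int_0^1(\Lambda-\lambda)_+\dd t.
\end{equation}
Since $\Lambda\in L^1(0,1)$, the right-hand side tends to zero as $\lambda\to\infty$ and $\e\to0$. Hence $u$ has a continuous representative in $Q'$.

If $\lambda h>1$, then \eqref{general} follows from $|u|\le1$. If $\lambda h\le1$, then $\log(C\lambda/h)\le C\log(e/h)$. In this case \eqref{general} follows from \eqref{close}, \eqref{Vx} and \eqref{Vt} upon letting $\e\to0$. This proves (ii).

Now let $\Lambda\le1$ and take $\lambda=1$. Then \eqref{general} reduces to \eqref{mod}, and $V_{1,\e}\to u$ uniformly in $Q'$. By \eqref{Vq} and weak compactness,
\begin{equation}\label{uq}
\|\partial_tu\|_{L^q(Q')}\le C_2\,q\qquad\text{for all }1\le q<\infty,
\end{equation}
with $C_2=C_2(N,s,p)$. Here the case $q<2$ follows from H\"older's inequality. Since $k^k\le e^kk!$,
$$
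\iint_{Q'}\exp\Big(\frac{|\partial_tu|}{2eC_2}\Big)\dd x\dd t\le|Q'|+\sum_{k\ge1}\frac{k^k}{(2e)^kk!}\le|Q'|+1.
$$
This proves \eqref{expint}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We keep the normalization above. Let $q<\infty$ and $\alpha\in(0,1)$ be such that \eqref{ell} holds. Such a pair exists by Theorem \ref{BS}. Fix $\alpha'\in(0,\alpha)$. In this proof the constants may also depend on $q$, $\alpha$, $\alpha'$ and the constant in \eqref{ell}.

By \eqref{uq}, for almost every $\tau\in(\frac12,1)$ the function $u(\cdot,\tau)$ is a weak solution of
$$
(-\Delta_p)^su(\cdot,\tau)=f(\cdot,\tau)-\partial_tu(\cdot,\tau)\qquad\text{in }B_{1/2},
$$
and $\Tail(u(\cdot,\tau);0,\frac12)\le C$. After scaling, \eqref{ell} gives
$$
\|u(\cdot,\tau)\|_{C^{1,\alpha}(B_{1/4})}\le C\Big(1+\|\partial_tu(\cdot,\tau)\|_{L^q(B_{1/2})}^{\frac1{p-1}}\Big).
$$
Choose $n\ge q$ with $2/(n(p-1))\le\alpha-\alpha'$. Let $t\in(\frac12,1]$, $x\in B_{1/8}$ and $0<\rho<1/8$. By \eqref{uq} with exponent $n$, there is such a time $\tau$ with
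$$
|t-\tau|\le\rho^2\qquad\text{and}\qquad\|\partial_tu(\cdot,\tau)\|_{L^q(B_{1/2})}\le C\rho^{-2/n}.
$$
Let $P$ be the first order Taylor polynomial of $u(\cdot,\tau)$ at $x$. By \eqref{mod},
$$
\sup_{B_\rho(x)}|u(\cdot,t)-P|\le C\rho^2\log\frac e\rho+C\rho^{1+\alpha-\frac2{n(p-1)}}\le C\rho^{1+\alpha'}.
$$
Campanato's characterization of H\"older spaces now gives $\|u(\cdot,t)\|_{C^{1,\alpha'}(B_{1/8})}\le C$ for every $t\in(\frac12,1]$. Interpolating this bound with \eqref{mod}, we obtain for $h=|t-t'|$
$$
\|\nabla u(\cdot,t)-\nabla u(\cdot,t')\|_{L^\infty(B_{1/8})}\le C\Big(h\log\frac eh\Big)^{\frac{\alpha'}{1+\alpha'}}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} K. Adimurthi, H. Prasad and V. Tewary, \emph{Local H\"older regularity for nonlocal parabolic $p$-Laplace equations}, arXiv:2205.09695.

\bibitem{Al} V. M. Alekseev, \emph{An estimate for the perturbations of the solutions of ordinary differential equations}, Vestnik Moskov. Univ. Ser. I Mat. Meh. (1961), no. 2.

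\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, 2002.

\bibitem{BS} A. Biswas and A. Sen, \emph{$C^{1,\alpha}$-regularity for fractional $p$-harmonic functions with $1<p<2$}, arXiv:2612.28178.

\bibitem{BT} A. Biswas and E. Topp, \emph{Lipschitz regularity of fractional $p$-Laplacian}, Ann. PDE 11 (2025).

\bibitem{BrLiSc} L. Brasco, E. Lindgren and A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018).

\bibitem{BLS} L. Brasco, E. Lindgren and M. Str\"omqvist, \emph{Continuity of solutions to a nonlinear fractional diffusion equation}, J. Evol. Equ. 21 (2021).

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BK} S.-S. Byun and K. Kim, \emph{A H\"older estimate with an optimal tail for nonlocal parabolic $p$-Laplace equations}, Ann. Mat. Pura Appl. 203 (2024).

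\bibitem{GL} P. Garain and E. Lindgren, \emph{Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case}, arXiv:2310.03600.

\bibitem{GLT} P. Garain, E. Lindgren and A. Tavakoli, \emph{Higher H\"older regularity for a subquadratic nonlocal parabolic equation}, arXiv:2404.16640.

\bibitem{GJS} D. Giovagnoli, D. Jesus and L. Silvestre, \emph{H\"older gradient estimates for fractional $p$-caloric functions}, arXiv:2609.20097.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{JSU} D. Jesus, A. Sobral and J. M. Urbano, \emph{Fractional $p$-caloric functions are Lipschitz}, arXiv:2603.12065.

\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024).

\bibitem{La} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987).

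\bibitem{L1} N. Liao, \emph{H\"older regularity for parabolic fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{L2} N. Liao, \emph{On the modulus of continuity of solutions to nonlocal parabolic equations}, J. Lond. Math. Soc. 110 (2024).

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002).

\bibitem{P} H. Prasad, \emph{Lipschitz regularity for parabolic fractional $p$-Laplace equations}, arXiv:2603.21956.

\bibitem{T} A. Tavakoli, \emph{A perturbative approach to H\"older continuity of solutions to a nonlocal $p$-parabolic equation}, arXiv:2301.03993.

\bibitem{X} Y. Xiao, \emph{Sharp moduli of continuity for the fractional $p$-Laplacian at the critical order}, arXiv:2611.41398.

\bibitem{Z} C. Zhang, \emph{Gradient H\"older regularity for singular fractional $p$-Laplace equations}, arXiv:2608.16243.

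\end{thebibliography}

\end{document}
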